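\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\XNLP}{\mathrm{XNLP}}

\begin{document}
\title{A Short Proof that Bandwidth is XNLP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodlaender, Groenland, Nederlof and Swennenhuis proved that {\sc Bandwidth} is $\XNLP$-complete, even for caterpillars with hair length at most three. We give a short proof of this theorem that starts from the definition of $\XNLP$ and quotes no other hardness result or gadget lemma. It has two reductions: from Turing machines to non-decreasing counter machines, and from counter machines to caterpillars.
\end{abstract}

\section{Introduction}
The {\sc Bandwidth} problem asks to order the vertices of a graph so that adjacent vertices are at most $b$ places apart. It has been known to be NP-complete since 1976~\cite{Pap}, and to be solvable in polynomial time for each fixed $b$ since 1980~\cite{Saxe}. In 1994, Bodlaender, Fellows and Hallett~\cite{BFH} announced that it is $\mathrm{W}[t]$-hard for all $t$; a proof was given much later by Bodlaender~\cite{Bod}. Its exact parameterized complexity was determined by Bodlaender, Groenland, Nederlof and Swennenhuis, in terms of the class $\XNLP$ of Elberfeld, Stockhusen and Tantau~\cite{EST}.

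\begin{theorem}[Bodlaender et al.~\cite{BGNS}]
\label{thm:main}
{\sc Bandwidth} with parameter $b$ is $\XNLP$-complete under parameterized logspace reductions, also when restricted to caterpillars with hair length at most three.
\end{theorem}

\paragraph{Our contribution.}
We give a shorter, self-contained proof of Theorem~\ref{thm:main}. Table~\ref{tab} compares it with the original one. The savings come from three places.
\begin{itemize}
\item Counter machines can simulate Turing machines directly. If a list of checks is repeated often enough, then during some repetition no counter moves, so the list acts as one simultaneous test. This makes cellular automata, chained satisfiability and chained cliques unnecessary.
\item We do not simulate arbitrary emulations of weighted paths. An accepting run gives a few monotone paths, and each of them can be given its own residues modulo $b$ in the layout. No routing argument is needed, and a single count proves the capacity constraints in the converse direction.
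\item We use a version of Monien's turning point whose analysis takes one paragraph, so it need not be quoted.
\end{itemize}

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|}
\hline
Steps in \cite{BGNS} & Replaced by \\ \hline
Timed cellular automata (quoted from \cite{EST}) & Theorem~\ref{thm:counters} \\
{\sc Chained CNF-Satisfiability} and its variants & \\
{\sc Chained Multicolored Clique} & \\
{\sc Accepting NNCCM} & \\ \hline
{\sc Uniform Emulation of Weighted Paths} & Lemma~\ref{lem:placement} \\ \hline
{\sc Bandwidth} (turning point quoted from \cite{Mon}) & Lemmas~\ref{lem:forward}--\ref{lem:backward} \\ \hline
\end{tabular}
\caption{The two hardness proofs.}
\label{tab}
\end{table}

\paragraph{Related work.}
The overall plan is that of \cite{BGNS}, and most ingredients have their origin there or in \cite{Bod,Mon}; we give credit for each where it is used. Hair length three is the threshold for hardness: the bandwidth of a caterpillar with hair length at most two can be computed in polynomial time~\cite{APSZ}, while Monien~\cite{Mon} proved NP-completeness for hair length three. Dregi and Lokshtanov~\cite{DL} showed $\mathrm{W}[1]$-hardness on trees of pathwidth two. More recently, Bodlaender and Mallem~\cite{BM} reduced from the counter machines of \cite{BGNS} to {\sc Directed Bandwidth} and {\sc Shuffle Product}.

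\paragraph{Paper overview.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:blocks} proves that counter machines are hard and restates their acceptance as a packing question. Section~\ref{sec:bandwidth} builds the caterpillar, and Section~\ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The class XNLP and reductions}
Intervals $[a,a']$ consist of integers, and vectors are compared coordinatewise. A parameterized problem belongs to $\XNLP$ if some nondeterministic Turing machine decides instances of size $m$ with parameter $\kappa$ in time $f(\kappa)m^{O(1)}$ and space $f(\kappa)\log m$, with $f$ computable. A \emph{parameterized logspace reduction} (pl-reduction) is a many-one reduction that works in space $O(f(\kappa)+\log m)$ and outputs a parameter of at most $f(\kappa)$, again with $f$ computable. Such reductions compose, and hardness always refers to them.

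\subsection{Bandwidth and caterpillars}
A \emph{layout} of a graph is a bijection $g$ from its vertex set onto an interval. We call $g(v)$ the \emph{position} of $v$, and $|g(v)-g(v')|$ the \emph{length} of an edge $vv'$. The \emph{width} of $g$ is the largest length of an edge.

\begin{verse}
{\sc Bandwidth}\\
{\bf Input:} A graph $G$ and a positive integer $b$.\\
{\bf Parameter:} $b$.\\
{\bf Question:} Does $G$ have a layout of width at most $b$?
\end{verse}

A \emph{caterpillar} consists of a path, the \emph{spine}, with pendant paths, the \emph{hairs}. We reserve the word \emph{leaf} for a hair of length one. Two facts about a layout $g$ of width at most $b$ are immediate.
\begin{itemize}
\item[(F1)] Vertices at distance $\rho$ in the graph are at most $\rho b$ positions apart. Hence, if exactly $2\rho b+1$ vertices are within distance $\rho$ of $v$, then they fill the interval $[g(v)-\rho b,\,g(v)+\rho b]$.
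\item[(F2)] A connected subgraph that avoids $b$ consecutive positions lies entirely on one side of them.
\end{itemize}

\section{Building Blocks}
\label{sec:blocks}

\subsection{Non-decreasing counter machines}
The following model was introduced in \cite{BGNS} under the name NNCCM (nondeterministic nondecreasing checking counter machine). A machine has $k$ counters with values in $[0,n]$, where $n\geq 1$, and a sequence of $r$ checks. A \emph{check} is a tuple $(i,i',a,a')$ with distinct $i,i'\in[1,k]$ and with $a,a'\in[0,n]$. A vector $y\in[0,n]^k$ \emph{fails} this check if $y(i)=a$ and $y(i')=a'$, and \emph{passes} it otherwise.

\begin{verse}
{\sc Accepting NNCCM}\\
{\bf Input:} Integers $k$ and $n$ in unary, and a sequence of $r$ checks.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Are there $y_1\leq\dots\leq y_r$ in $[0,n]^k$ such that each $y_q$ passes the $q$th check?
\end{verse}

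Such a sequence is an \emph{accepting run}. The next theorem is also from \cite{BGNS}. Our proof combines the usual computation table with two devices that occur separately in that paper. One is the use of pairs of counters with a fixed sum, alternating with the parity of time. The other is the repetition of checks, which is used there for a scheduling problem.

\begin{theorem}
\label{thm:counters}
{\sc Accepting NNCCM} is $\XNLP$-hard, also when $k$ is even.
\end{theorem}

\begin{proof}
Fix a problem in $\XNLP$, and a Turing machine for it with a read-only input tape and one work tape of bits. We let the machine idle once it has accepted. Given an instance of size $m$ with parameter $\kappa$, cut the work tape into $K$ segments of $\lceil\log m\rceil$ bits, and let $T\geq 2$ exceed the time bound. Here $K$ is a computable function of $\kappa$, and $T$ is such a function times $m^{O(1)}$.

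\smallskip\noindent\emph{Views.}
A \emph{view} consists of a transition of the machine (which includes the current state), a position for each head, and the contents of one segment. We identify the views with the integers in $[0,N-1]$, where $N\leq K m^{O(1)}$. A computation is recorded by views $z(t,j)$ for $t\in[1,T]$ and $j\in[1,K]$: the view $z(t,j)$ holds the transition of step $t$, and the head positions and $j$th segment just before that step. The instance is positive if and only if some array of views satisfies the following \emph{rules} for all $t$ and $j$.
\begin{enumerate}
\item $z(t,j)$ has the same transition and head positions as $z(t,1)$.
\item The transition of $z(t,j)$ reads the symbol under the input head and, if the work head is in segment $j$, the bit under the work head.
\item If $t<T$, then the state, head positions and segment of $z(t+1,j)$ result from those of $z(t,j)$ by the transition of $z(t,j)$.
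\item The state, head positions and segment of $z(1,j)$ are the initial ones, and the state of $z(T,j)$ is accepting.
\end{enumerate}
Each rule concerns one or two views, at equal or consecutive times.

\smallskip\noindent\emph{Counters and checks.}
Let $n=(T+1)N$. We use $k=4K$ counters, one pair for each element of $\{0,1\}\times[1,K]$. A vector \emph{stores} the view $z$ at $(t,j)$ if the pair $(t\bmod 2,\,j)$ has the values
\[
tN+z\qquad\text{and}\qquad tN+(N-1-z).
\]
For $t\in[1,T-1]$, a vector is \emph{$t$-good} if it stores views at $(t,j)$ and $(t+1,j)$ for all $j$, and these views obey all rules that concern only times $t$ and $t+1$. A stored view can be read from the first counter of its pair, so being $t$-good is a conjunction of conditions on two counters each. Let $F_t$ be the nonempty list with one check for each pair of values that violates one of these conditions. Then a vector is $t$-good if and only if it passes all checks in $F_t$. Our sequence of checks consists of $kn+1$ copies of $F_1$, then $kn+1$ copies of $F_2$, and so on up to $F_{T-1}$.

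\smallskip\noindent\emph{Correctness.}
Suppose an array obeys the rules. During all copies of $F_t$, use the vector that stores its views for times $t$ and $t+1$. When we move on to $F_{t+1}$, the counters for time $t+1$ keep their values, and the others rise from below $(t+1)N$ to at least $(t+2)N$. So this is an accepting run.

Conversely, the vector in an accepting run changes at most $kn$ times. Thus, for each $t$, it is constant during some copy of $F_t$, and this constant vector $Y_t$ is $t$-good. Both $Y_t$ and $Y_{t+1}$ store a view at $(t+1,j)$. The two counters involved have the same sum in both vectors and neither decreases, so the two views are equal. Hence the stored views form one array, and it obeys all rules.

Whether a check belongs to $F_t$ can be decided from at most two views and the input. The reduction therefore keeps only a constant number of integers, each polynomial in $k$ and $n$, and it is a pl-reduction.
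\end{proof}

\subsection{Placing weighted strands}
\label{sec:strands}
Fix an NNCCM with $k$ even. As in \cite{BGNS}, we model a counter by the delay of a path that is slightly longer than the distance it must cover. As in \cite{Bod,BGNS}, two large weights pin down the ends of this path. Put
\[
d=n+1,\quad M=(r+1)d,\quad R=M+n,\quad \alpha=2k+1,\quad \beta=k\alpha+1 .
\]
For each counter $i$, take a sequence of \emph{items} $v_{i,0},\dots,v_{i,R}$. The item $v_{i,0}$ has \emph{weight} $\beta$, and $v_{i,R}$ has weight $\alpha$. If the $q$th check is $(i,i',a,a')$, then $v_{i,qd+a}$ and $v_{i',qd+a'}$ have weight $1$. All other items have weight $0$. The items go to \emph{stations} $0,\dots,M$, which have \emph{capacities}
\[
c(0)=k\beta,\qquad c(M)=k\alpha,\qquad c(qd)=1\ \text{ for } q\in[1,r],
\]
and $c(s)=2k$ for every other station $s$.

A \emph{placement} assigns a station to each item, such that the stations of $v_{i,u}$ and $v_{i,u+1}$ always differ by at most one, and the total weight at each station is at most its capacity. It is \emph{tidy} if, for each $i$, the stations of $v_{i,0},\dots,v_{i,R}$ are non-decreasing, go from $0$ to $M$, and take each value at most twice.

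\begin{lemma}
\label{lem:placement}
If the machine has an accepting run, then there is a tidy placement. If there is any placement, then the machine has an accepting run.
\end{lemma}

\begin{proof}
Extend an accepting run by $y_0=(0,\dots,0)$ and $y_{r+1}=(n,\dots,n)$. For each $i$ and each $q\in[0,r+1]$, send $v_{i,qd+y_q(i)}$ to station $qd$. Between the items chosen for $q$ and $q+1$ lie $n+y_{q+1}(i)-y_q(i)\in[n,2n]$ items. Distribute these in order over the $n$ stations between $qd$ and $(q+1)d$, one or two per station. Stations $0$ and $M$ are now exactly full. For $q\in[1,r]$, station $qd$ has weight at most $1$, since $y_q$ passes the $q$th check. Every other station has at most $2k$ items, each of weight at most $1$.

Conversely, take a placement. The $k$ items of weight $\beta$ fit only at station $0$, and they fill it. The items of weight $\alpha$ then fit only at station $M$. So each sequence of items walks from $0$ to $M$ and visits every station. For $q\in[0,r+1]$, define $y_q(i)$ such that $v_{i,qd+y_q(i)}$ is the first item of sequence $i$ at station $qd$. It takes at least $d$ steps to get from $qd$ to $(q+1)d$, so
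\[
0=y_0(i)\leq y_1(i)\leq\dots\leq y_{r+1}(i)\leq R-M=n .
\]
If $y_q$ failed the $q$th check, then two items of weight $1$ would be at station $qd$, which has capacity $1$. Thus $y_1,\dots,y_r$ is an accepting run.
\end{proof}

\section{Application to Bandwidth}
\label{sec:bandwidth}

We begin with membership, following \cite{BGNS}.

\begin{lemma}
\label{lem:member}
{\sc Bandwidth} belongs to $\XNLP$.
\end{lemma}

\begin{proof}
Let $G=(V,E)$ be connected. Guess a sequence of $|V|$ vertices one at a time, remembering only the last $2b+1$. Verify for each entry that all its neighbors occur at most $b$ places away from it. If this succeeds, then the set of guessed vertices is closed under taking neighbors, and so equals $V$. Hence no vertex is repeated, and the sequence is a layout of width at most $b$. Every such layout can be guessed, and we use polynomial time and $O(b\log|V|)$ space.

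This covers caterpillars. For a disconnected graph, treat the components in turn. They can be listed and their sizes computed because undirected connectivity is decidable in deterministic logarithmic space~\cite{Rei}.
\end{proof}

\subsection{The caterpillar}
We turn the items and stations of Section~\ref{sec:strands} into a caterpillar $G$. Its architecture, with a stretched floor between a turning point and a barrier and with a filler path, comes from \cite{Mon,Bod,BGNS}. The turning point is Monien's~\cite{Mon}, with different numbers of leaves. Put
\[
\ell=5k+2,\quad D=7\ell,\quad h=Dk\beta,\quad b=h+\ell,\quad L=4M+6 .
\]
Note that $Dc(s)\leq h$ for every station $s$.

The $i$th \emph{strand} is a path through the items $v_{i,0},\dots,v_{i,R}$, with three new vertices between any two consecutive items. The spine of $G$ is the path
\[
\underbrace{p_L,\dots,p_1,p_0}_{\text{floor}},\ x_1,x_2,x_3,\
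\underbrace{v_{1,0},\dots,v_{1,R}}_{\text{strand }1},\
\underbrace{v_{2,R},\dots,v_{2,0}}_{\text{strand }2},\ \dots,\
\underbrace{v_{k,R},\dots,v_{k,0}}_{\text{strand }k},\ \text{filler}.
\]
So odd strands are traversed forwards and even strands backwards. We attach the following hairs.
\begin{itemize}
\item \emph{Turning point.} The vertex $p_0$ gets $b$ hairs of length three, called the \emph{long hairs}. The vertex $x_1$ gets $b$ leaves, and $p_2$ gets $2b-6$ leaves.
\item \emph{Barrier.} The vertex $p_L$ gets $2b-1$ leaves.
\item \emph{Stations.} For $s\in[0,M]$, the vertex $p_{4s+4}$ gets $2h-Dc(s)$ leaves. For $s\in[0,M-1]$, the vertex $p_{4s+6}$ gets $2h$ leaves.
\item \emph{Items.} An item of weight $w$ gets $Dw$ leaves.
\end{itemize}
The \emph{filler} is a path without hairs, just long enough to give $G$ at least $(L+4)b+1$ vertices. It is empty if the rest of $G$ already has that many.

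\subsection{Correctness}

\begin{lemma}
\label{lem:forward}
If there is a tidy placement, then $G$ has a layout of width at most $b$.
\end{lemma}

\begin{proof}
We use the $(L+4)b+1$ positions in $[-3b,(L+1)b]$.

\smallskip\noindent\emph{The floor and its ends.}
Put each $p_j$ at $jb$. Put the $j$th long hair at $-j$, $-b-j$, $-2b-j$, and put $x_1,x_2,x_3$ at $b-1$, $2b-1$, $3b-1$. The leaves of $x_1$ take $[1,b-2]\cup\{b+1,b+2\}$. The leaves of $p_2$ take the $2b-6$ positions left in $[b,3b]$, and those of $p_L$ take the $2b-1$ positions left in $[(L-1)b,(L+1)b]$. All edges so far have length at most $b$.

The free positions now form the \emph{blocks} $B_j=[jb+1,\,jb+b-1]$ for $j\in[3,L-2]$. We say that position $jb+o$ of $B_j$ has \emph{offset} $o$. In every block, offsets $5i-4,\dots,5i$ are reserved for strand $i$, and offset $5k+1$ for the filler. The remaining $h$ positions are the \emph{storage} of the block.

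\smallskip\noindent\emph{The strands.}
Assign each item at station $s$ to $B_{4s+3}$. If two consecutive items share a block, assign the three vertices between them to that block too. Otherwise, assign these vertices in order to the three blocks in between. By tidiness, strand $i$, read from $v_{i,0}$, passes through $B_3,\dots,B_{4M+3}$ in order, with one to five vertices in each. Within a block, give these vertices the offsets $5i-4,5i-3,\dots$ in order. An edge that enters the next block does not increase the offset, so it has length at most $b$. The edges that join two strands lie within $B_3$ or $B_{4M+3}$, and the edge $x_3v_{1,0}$ has length $2$.

\smallskip\noindent\emph{The other leaves.}
The items at station $s$ have at most $Dc(s)\leq h$ leaves in total. Put these in the storage of $B_{4s+3}$. The $2h-Dc(s)$ leaves of $p_{4s+4}$ fit in the remaining storage of $B_{4s+3}$ and $B_{4s+4}$. For $s<M$, the $2h$ leaves of $p_{4s+6}$ fit in the storage of $B_{4s+5}$ and $B_{4s+6}$. Each of these leaves is within $b$ of its neighbor.

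\smallskip\noindent\emph{The filler.}
All other vertices now have distinct positions, so the filler has exactly as many vertices as there are free positions. Let it visit these from left to right. It starts in $B_3$, which contains its neighbor $v_{k,0}$. Since offset $5k+1$ is free in every block, each of its edges has length at most $b$.
\end{proof}

For the converse, we first show that the floor is fully stretched.

\begin{lemma}
\label{lem:floor}
Let $g$ be a layout of $G$ of width at most $b$. After shifting and possibly reflecting $g$, we have $g(p_j)=jb$ for all $j\in[0,L]$, and all items lie strictly between $3b$ and $(L-1)b$.
\end{lemma}

\begin{proof}
Shift $g$ so that $g(p_0)=0$. The vertices within distance three of $p_0$ are $p_0,\dots,p_3$, $x_1,x_2,x_3$, the $3b$ vertices of the long hairs, and the $3b-6$ leaves of $x_1$ and $p_2$. These $6b+1$ vertices fill $[-3b,3b]$ by (F1). As $p_4$ is not among them, we may reflect so that $g(p_4)>3b$. Then $g(p_2)>b$, so all neighbors of $p_2$ have positive positions.

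Consider the $b$ vertices in $[-3b,-2b-1]$. They are at distance exactly three from $p_0$ and are not adjacent to $p_2$. So each is either $x_3$ or the tip of a long hair. Their paths to $p_0$ meet only in $p_0$, and apart from $p_0$ they use only negative positions. Hence these paths fill $[-3b,0]$. If one of them contained $x_1$, then the $b$ leaves of $x_1$ would all lie in $[1,b-1]$, which is impossible. Thus the long hairs fill $[-3b,-1]$. The rest of $G$ is connected and contains $p_0$, so by (F2) the layout begins at $-3b$. In particular, $g(p_L)>0$.

By (F1), $p_L$ and its $2b$ neighbors fill an interval. Deleting them leaves a connected graph that contains $p_0$, so by (F2) the layout ends with this interval, at $g(p_L)+b$. Since $G$ has at least $(L+4)b+1$ vertices, we get $g(p_L)\geq Lb$. The floor has $L$ edges, so $g(p_j)=jb$ for all $j$. Finally, the items lie outside the two end intervals $[-3b,3b]$ and $[(L-1)b,(L+1)b]$.
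\end{proof}

\begin{lemma}
\label{lem:backward}
If $G$ has a layout of width at most $b$, then there is a placement.
\end{lemma}

\begin{proof}
Take $g$ as in Lemma~\ref{lem:floor}. Send each item $v$ to the station $s\in[0,M]$ with
\[
(4s+2)b\leq g(v)<(4s+6)b .
\]
Consecutive items of a strand are at most $4b$ positions apart, so their stations differ by at most one.

Let $W$ be the total weight at station $s$. The interval $[(4s+1)b,(4s+7)b]$ contains the $DW$ leaves of the items at $s$. It also contains the $2h-Dc(s)$ leaves of $p_{4s+4}$, and all leaves of $p_{4s+2}$ and $p_{4s+6}$. Each of the last two vertices has at least $2h$ leaves, also when it is $p_2$ or $p_L$. Therefore
\[
DW+6h-Dc(s)\;\leq\; 6b+1\;=\;6h+6\ell+1\;<\;6h+D .
\]
Since $W$ is an integer, $W\leq c(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:member}. By Lemmas~\ref{lem:placement}, \ref{lem:forward} and~\ref{lem:backward}, the counter machine has an accepting run if and only if $G$ has a layout of width at most $b$. The graph $G$ is a caterpillar with hair length at most three, its size is polynomial in $k$, $n$ and $r$, and $b=O(k^4)$. Each weight and capacity can be read off from at most one check, and the length of the filler is found by counting the other vertices. So $G$ can be output in logarithmic space, and hardness follows from Theorem~\ref{thm:counters}.
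\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have derived the $\XNLP$-completeness of {\sc Bandwidth} on caterpillars with hair length at most three from the definition of the class. Theorem~\ref{thm:counters} also shortens the other hardness proofs that start from counter machines, such as those for scheduling with precedence constraints~\cite{BGNS} and for {\sc Shuffle Product} and {\sc Directed Bandwidth}~\cite{BM}.

Our counting arguments depend on vertices with many leaves. We do not know whether a comparably short argument gives $\XNLP$-hardness for trees of maximum degree three.

\end{document}
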